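\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cR{\mathcal R}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\supp{{\rm supp}}

\begin{document}

\title[Distal models for countable groups]{Distal models of measure-distal actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05, 37A15, 37A20}
\keywords{Distal system, topological model, odometer, topo-isomorphism, cocycle, nilpotent group}

\begin{abstract}
Zimmer asked whether every ergodic measure-distal action has a topologically distal model, and Lindenstrauss proved that this holds for $\Z$. We show that the answer depends on the acting group. It is positive for all actions of finitely generated groups of polynomial growth, and for all actions of amenable groups that extend a free odometer or another free compact action. It is negative in general. Every non-abelian free group has a two-point extension of a free odometer with no distal model, although this extension has a strictly ergodic model once a topo-isomorphic step is allowed. The answer is also negative for free actions of the lamplighter group.
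\end{abstract}

\maketitle

\section{Introduction}

An ergodic action with discrete spectrum has an equicontinuous model, whatever the acting group is. It has many other models, among them the topo-isomorphic extensions of the equicontinuous one. For amenable groups these are the mean-equicontinuous systems (see \cite{DoGl16}, \cite{FuGrLe22}). For residually finite groups, regular Toeplitz subshifts give such extensions of every odometer \cite{CeCoGo23}, and G\'omez \cite{Go23} produced irregular ones. In all these examples the topo-isomorphic step can be discarded without changing the measure-preserving action.

\medskip

The next class is that of distal actions. Furstenberg \cite{Fu63} described minimal distal systems as towers of isometric extensions. The measure-distal actions are the towers of compact extensions, and they form the structured part in the theorem of Furstenberg \cite{Fu77} and Zimmer \cite{Zi76a,Zi76b}. Every ergodic measure on a distal system is measure-distal. The converse question, which goes back to Zimmer \cite{Zi76b}, is whether every measure-distal action arises in this way.

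Lindenstrauss \cite{Li99} proved that this is so for $\Z$, and Edeko and Kreidler \cite{EdKr23} made his model canonical. The answer is also positive for groups with property (T), since their measure-distal actions are compact by a theorem of Chifan and Peterson (see \cite{IbTs21}). As far as we know, the question had remained open for general groups.

\medskip

In this document we answer it. We begin with two positive results.

\begin{theorem}\label{theo:nil}
Let $G$ be a finitely generated virtually nilpotent group. Then every measure-distal action of $G$ has a minimal distal model.
\end{theorem}

\begin{theorem}\label{theo:amen}
Let $G$ be a countable amenable group. A measure-distal action of $G$ has a minimal distal model whenever some essentially free factor of it has one. In particular, this holds for every measure-distal extension of a free $G$-odometer.
\end{theorem}

Neither amenability nor the hypothesis on the factor can be removed.

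\begin{theorem}\label{theo:free}
Let $G$ be a non-abelian countable free group. There exist a free $G$-odometer $Y$, a regular almost $1$-$1$ extension $Y'$ of $Y$, and a continuous two-point extension $X'$ of $Y'$ such that $X'$ is minimal and uniquely ergodic, and its invariant measure is measure-distal but has no distal model.
\end{theorem}

\begin{theorem}\label{theo:lamp}
The lamplighter group $(\Z/2\Z)\wr\Z$ has an essentially free measure-distal action with no distal model.
\end{theorem}

Thus, for free groups, there are towers of topo-isomorphic and isometric extensions in which the topo-isomorphic steps cannot be avoided by any change of model. Our results do not classify the groups with a positive answer. Remark \ref{rem:23} shows that, already for metabelian groups, such a classification involves the $\times2,\times3$ problem.

\medskip

The proof of Theorem \ref{theo:amen} follows the strategy of \cite{Li99}, which is to replace a measurable cocycle in a connected group by a continuous one. Earlier results of this type are due to Ko\v{c}ergin \cite{Ko76} and Rudolph \cite{Ru86}. That strategy uses freeness of the base, and the intermediate levels of a tower need not be free. For Theorem \ref{theo:nil} we make only the high-order differences of the cocycle continuous, and then change the model of the base so that the cocycle itself becomes continuous. Theorem \ref{theo:free} relies on the expansion theorem of Bourgain, Gamburd and Sarnak \cite{BoGaSa10} and on the rigidity theorem of Ioana and Tucker-Drob \cite{IoTu16}.

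\medskip

Section \ref{sec:prel} contains the definitions and reduces the problem to cocycles. Sections \ref{sec:amen} and \ref{sec:nil} treat amenable and nilpotent groups. The two counterexamples are constructed in Sections \ref{sec:free} and \ref{sec:lamp}.

\section{Preliminaries}\label{sec:prel}

\subsection{Topological dynamical systems}
The group $G$ is always countable. A \emph{system} is a compact metric space $W$ on which $G$ acts by homeomorphisms. Two points $y,y'$ are \emph{proximal} if $\inf_g d(gy,gy')=0$, and $W$ is \emph{distal} if no two distinct points are proximal.

We use the following facts (see \cite{Au88}). Subsystems, factors, finite disjoint unions and countable products of distal systems are distal. Every orbit closure in a distal system is minimal, so the support of an ergodic measure on a distal system is minimal.

A factor map $W\to W_0$ is \emph{isometric} if there is a continuous $G$-invariant function $\varrho$, defined on the pairs of points with the same image, which is a metric on each fibre. By \cite{Fu63}, every minimal distal system is reached from the one-point system by a transfinite sequence of isometric extensions and inverse limits.

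A \emph{free $G$-odometer} is a totally disconnected compact metrizable group containing $G$ as a dense subgroup, with the action by left multiplication and the Haar measure. An almost $1$-$1$ extension of it is \emph{regular} if almost every fibre is a singleton.

\subsection{Measure-distal actions}
An \emph{action} is a probability measure-preserving action on a standard space. We discard invariant null sets without comment.

A \emph{cocycle} is a measurable map $c\colon G\times Y\to U(m)$ with $c(gh,y)=c(g,hy)c(h,y)$. It is \emph{cohomologous} to
\[
c^w(g,y)=w(gy)c(g,y)w(y)^{-1}
\]
for every measurable $w\colon Y\to U(m)$. We use the operator norm on $U(m)$, and $\mathbb B_m$ is the closed unit ball of $\C^m$.

An ergodic extension $\pi\colon X\to Y$ is \emph{compact} if $X$ is generated by $Y$ and countably many measurable maps $\xi\colon X\to\mathbb B_m$, each of which satisfies
\begin{equation}\label{eq:xi}
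\xi(gx)=c(g,\pi x)\,\xi(x)
\end{equation}
for some $m$ and some cocycle $c$ over $Y$. An ergodic action is \emph{measure-distal} if it is reached from the trivial action by a countable transfinite sequence of compact extensions and inverse limits. Every ergodic measure on a distal system is measure-distal \cite{Zi76b}.

A \emph{distal model} of $X$ is an equivariant, measurable, almost everywhere injective map from $X$ to a distal system. If $X$ is ergodic, replacing the system by the support of the image measure makes the model minimal.

\subsection{The largest factor with a distal model}
Let $D(X)$ be the factor of $X$ generated by all equivariant measurable maps from $X$ to distal systems. Countably many of these maps already generate it. Taking their product, we identify $D(X)$ with an invariant measure $\nu$ of full support on a distal system $W$. Hence $X$ has a distal model if and only if $D(X)=X$.

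\begin{lemma}\label{lem:xi}
Let $X$ be measure-distal with $D(X)\ne X$. Then there are a cocycle $c$ over $D(X)$ and a map $\xi$ satisfying \eqref{eq:xi} which is not $D(X)$-measurable.
\end{lemma}

\begin{proof}
Consider the first level of the tower of $X$ that is not contained in $D(X)$. It is a compact extension of the preceding level, and one of the maps generating it is not $D(X)$-measurable.
\end{proof}

If $c'$ is a continuous cocycle over a distal system $W'$, then the \emph{skew product} $W'\times\mathbb B_m$, with $g(y,v)=(gy,c'(g,y)v)$, is distal. Indeed, proximal points lie in the same fibre, and the action is isometric on fibres.

\begin{lemma}\label{lem:index}
Let $G_0\le G$ have finite index. Every $G_0$-equivariant measurable map $\psi$ from $X$ to a distal $G_0$-system $Z$ is $D(X)$-measurable.
\end{lemma}

\begin{proof}
Let $Z'$ be the space of maps $f\colon G\to Z$ with $f(g_0g)=g_0f(g)$ for $g_0\in G_0$, on which $G$ acts by right translations. For the normal core of $G_0$, it is a finite product of distal systems. Since the core has finite index, $Z'$ is distal for $G$. The map $x\mapsto(\psi(gx))_{g\in G}$ is $G$-equivariant and determines $\psi$.
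\end{proof}

\section{Cocycles of amenable groups}\label{sec:amen}

The first Lemma turns a function that is almost invariant in measure into one that is almost invariant uniformly. It holds for every group.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be an invariant measure on a system $W$, let $S\subseteq G$ be finite and symmetric with $1_G\in S$, and let $\ell\geq1$ and $\varepsilon>0$. Suppose that $u\colon W\to U(m)$ is measurable and that
\[
A=\{y: u(gy)=u(y)\text{ for every }g\in S^{2\ell}\}
\]
has measure greater than $1-\varepsilon$. Then there is a continuous $v\colon W\to U(m)$ with $\nu\{\|u-v\|>\varepsilon\}<\varepsilon$ and
\[
\|v(sy)-v(y)\|\le 2\pi/\ell\quad\text{for every }y\in W,\ s\in S.
\]
\end{lemma}

\begin{proof}
Partition $U(m)$ into finitely many Borel sets $K_i$ of diameter less than $\varepsilon$. Choose skew-Hermitian matrices $M_i$ with $\|M_i\|\le\pi$ and $\exp M_i\in K_i$, and compact sets $C_i\subseteq A\cap u^{-1}(K_i)$ of total measure greater than $1-\varepsilon$.

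By the definition of $A$, the compact sets $S^\ell C_i$ are pairwise disjoint. Hence there are continuous $\varphi_i\colon W\to[0,1]$, equal to $1$ on $C_i$, such that the sets $S^\ell\,\supp\,\varphi_i$ are pairwise disjoint. Define
\[
\psi_i(y)=\max\{(1-j/\ell)\varphi_i(gy): 0\le j\le\ell,\ g\in S^j\}.
\]
These functions are continuous and have disjoint supports. They satisfy $\psi_i=1$ on $C_i$ and $|\psi_i(sy)-\psi_i(y)|\le1/\ell$ for $s\in S$. The function $v=\prod_i\exp(\psi_iM_i)$ is as required, since at most two of its factors change from $y$ to $sy$.
\end{proof}

By \cite{OrWe80}, the orbit equivalence relation of an action of an amenable group is an increasing union of Borel equivalence relations $\cR_n$ with finite classes. We denote by $r_n(y)$ a measurably chosen representative of the $\cR_n$-class of $y$. For a finite set $F\subseteq G$, the measure of the set of points $y$ such that $Fy$ lies in the $\cR_n$-class of $y$ tends to $1$.

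\begin{proposition}\label{prop:amen}
Let $G$ be amenable and let $\nu$ be an essentially free invariant measure on a system $W$. Every cocycle $c\colon G\times W\to U(m)$ is cohomologous to a continuous cocycle.
\end{proposition}

\begin{proof}
Define $f_n(y)=c(g,r_n(y))$, where $y=gr_n(y)$. Then
\[
c(g,y)=f_n(gy)f_n(y)^{-1}\quad\text{whenever }(gy,y)\in\cR_n,
\]
and therefore $u_n=f_n^{-1}f_{n+1}$ is constant on $\cR_n$-classes. This remains true after passing to any subsequence of $(\cR_n)$.

Let $(S_n)$ be finite symmetric sets increasing to $G$. If the subsequence is sparse enough, Lemma \ref{lem:smooth} gives continuous maps $v_n$ such that
\[
\nu\{\|u_n-v_n\|>2^{-n}\}<2^{-n},\qquad \|v_n(sy)-v_n(y)\|\le2^{-n}\quad(y\in W,\ s\in S_n).
\]
Put $h_n=v_1\cdots v_{n-1}$ and $w_n=h_nf_n^{-1}$. For each $g$, the second estimate shows that $h_n(gy)h_n(y)^{-1}$ converges uniformly. The limit is a continuous cocycle $c_0(g,y)$.

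Since $\|w_{n+1}-w_n\|=\|v_n-u_n\|$, the first estimate and the Borel--Cantelli lemma show that $w_n$ converges almost everywhere to some $w$. Finally, $c^{w_n}(g,y)=h_n(gy)h_n(y)^{-1}$ when $(gy,y)\in\cR_n$. Hence $c^w=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:amen}]
By hypothesis, $D(X)=(W,\nu)$ is essentially free. Suppose that $D(X)\neq X$, let $\pi\colon X\to W$ be the factor map, and take $c$ and $\xi$ from Lemma \ref{lem:xi}. Choose $w$ so that $c^w$ is continuous. Then $x\mapsto(\pi x,w(\pi x)\xi(x))$ is an equivariant map to the distal skew product defined by $c^w$. Thus $\xi$ is $D(X)$-measurable, a contradiction.
\end{proof}

\section{Cocycles of nilpotent groups}\label{sec:nil}

\subsection{Polynomials}
We write $\T=\mathbb R/\Z$ and $e(\theta)=\exp(2\pi i\theta)$, and $|\theta|$ is the distance from $\theta\in\T$ to $0$. For a function $f$ on a group and a function $u$ on a space on which the group acts, set
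\[
\partial_sf(g)=f(sg)-f(g),\qquad \Delta_su(y)=u(sy)-u(y).
\]
A \emph{$j$-fold difference} is a composition of $j$ such operators, with the elements $s$ taken from a fixed finite symmetric generating set $S$. The ball of radius $r$ for $S$ is denoted $B_r$.

Let $I$ be the augmentation ideal of $\Z G$. A function $P\colon G\to\T$ is a \emph{polynomial of degree at most $d$} if its linear extension vanishes on $I^{d+1}$. Its $(d+1)$-fold differences then vanish, and its right translates also have degree at most $d$.

\begin{lemma}\label{lem:char}
Let $G$ be finitely generated nilpotent and let $N$ be a normal subgroup. There is $d\geq1$ such that, for every homomorphism $\chi\colon N\to\T$, some polynomial $P$ of degree at most $d$ satisfies
\[
P(gh)=P(g)+\chi(h)\quad\text{for every }g\in G,\ h\in N.
\]
Moreover, $P$ can be chosen as a Borel function of $\chi$.
\end{lemma}

\begin{proof}
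Let $J$ be the ideal generated by the elements $h-1$ with $h\in N$. As an abelian group, it has the basis $t(h-1)$, where $t$ runs over a transversal of $N$ and $h\ne1$. Define $\tilde\chi\colon J\to\T$ by $\tilde\chi(t(h-1))=\chi(h)$. Then $\tilde\chi(g(h-1))=\chi(h)$ for every $g\in G$, so $\tilde\chi$ vanishes on $IJ$.

The ring $\Z G$ is Noetherian and $I$ is polycentral. Thus $I$ has the weak Artin--Rees property \cite[Chapter 11, \S2]{Pa77}: there is $d$, depending only on $J$, with $J\cap I^{d+1}\subseteq IJ$. We can therefore extend $\tilde\chi$ by zero on $I^{d+1}$, and then to $\Z G$ because $\T$ is divisible.

The admissible pairs $(\chi,P)$ form a compact metrizable group that projects onto the dual of $N$, and this projection has a Borel section.
\end{proof}

The next Lemma is the analogue of Lemma \ref{lem:smooth} for polynomials.

\begin{lemma}\label{lem:poly}
Let $Q$ be a finitely generated torsion-free nilpotent group and let $d\ge1$. There is $D\ge d$ such that for every $\varepsilon>0$ some integer $L$ has the following property.

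Let $\nu$ be an essentially free invariant measure on a $Q$-system $W$ and let $u\colon W\to\T$ be measurable. Let $A$ be the set of points $y$ such that $g\mapsto u(gy)$ agrees on $B_{4L}$ with a polynomial of degree at most $d$. If $\nu(A)>1-\varepsilon$, then there is a continuous $v\colon W\to\T$ with $\nu\{|u-v|>\varepsilon\}<3\varepsilon$ whose $D$-fold differences are everywhere within $\varepsilon$ of $0$.
\end{lemma}

\begin{proof}
For trivial $Q$ this is Lusin's theorem. Otherwise, take a Mal'cev basis, so that each element is uniquely of the form $g=a_1^{t_1}\cdots a_k^{t_k}$. For $s\in S$, the difference $t_i(sg)-t_i(g)$ is a polynomial in $t_1(g),\dots,t_{i-1}(g)$ (see \cite{Ha69}). Recursively, give $t_i$ an integer weight $\omega_i\ge1$ larger than the weighted degrees of these polynomials. Then each $\partial_s$ lowers the weighted degree of a real polynomial in $t_1,\dots,t_k$. Set
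\[
\omega=\max_i\omega_i,\qquad d'=d\omega,\qquad D=d'(\omega+2)+1,\qquad L=R^{\omega+1},
\]
where $R$ is a large integer. The implicit constants below depend only on $Q$, $S$, $d$ and the Mal'cev basis.

\medskip

{\bf Step 1: real lifts.} Modulo $I^{d+1}$ we have $a^t=\sum_{j\le d}\binom tj(a-1)^j$ for every $t\in\Z$. Hence a polynomial $p\colon Q\to\T$ of degree at most $d$ is the reduction modulo $1$ of
\[
\tilde p=\sum_{|\alpha|\le d}\theta_\alpha\prod_{i}\binom{t_i}{\alpha_i},\qquad\theta_\alpha\in[0,1).
\]
The differences of $\tilde p$ of order greater than $d'$ vanish. Summing along words in $S$, we see that $\tilde p$ and its remaining differences are $O(L^{d'})$ on $B_{2L}$.

\medskip

{\bf Step 2: cut-off functions.} Fix a smooth function $\Psi\geq0$ with compact support in $(-1,1)^k$ and $\Psi(0)>0$. Let $\beta$ be the probability vector on $Q$ proportional to $\Psi(t_1/R^{\omega_1},\dots,t_k/R^{\omega_k})$. It is supported in $B_b$ for some $b=O(R^\omega)$.

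In the coordinates $x_i=t_i/R^{\omega_i}$, left multiplication by $s\in S$ has the form $x\mapsto x+R^{-1}q(x)$, where $q$ is a triangular polynomial map with bounded degree and coefficients. By induction, for $j\le D$, the $j$-fold differences of $\Psi$ have uniformly bounded supports and are $O(R^{-j})$ together with their derivatives. Therefore the $j$-fold differences of $\beta$ have $\ell^1$-norm $O(R^{-j})$.

Let $b'=2b+D$. For $F\subseteq B_{2L}$ define
\[
\varphi_F(g)=\sum_{h\,:\,B_{b+D}h\subseteq F}\beta(gh^{-1}).
\]
Then $\varphi_F(g)=1$ when $B_{b'}g\subseteq F$. For $j\le D$, the $j$-fold differences of $\varphi_F$ are supported in $F$ and are $O(R^{-j})$.

Now use the identity
\[
\partial_s(ff')=(\partial_sf)f'+f\,\partial_sf'+(\partial_sf)(\partial_sf').
\]
A $D$-fold difference of $\varphi_F\tilde p$ is a sum of $3^D$ products of an $i$-fold difference of $\varphi_F$ and a $j$-fold difference of $\tilde p$, with $i+j\ge D$. Only the terms with $j\le d'$ survive. Thus
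\begin{equation}\label{eq:cut}
\text{the $D$-fold differences of $\varphi_F\tilde p$ are supported in $F$ and are $O(R^{-1})$,}
\end{equation}
because $R^{d'-D}L^{d'}=R^{-1}$.

\medskip

{\bf Step 3: cells.} We work in the free part of $W$, where each orbit carries the word metric. Choose a Borel set $C$ whose points are more than $L$ apart and which is maximal with this property in every orbit \cite{KeSoTo99}. Since $|B_r|$ is comparable to a power of $r$ \cite{Ba72}, each point is within $3L$ of at most $O(1)$ points of $C$.

Fix a Borel linear order on $C$ and an integer $r\in[L,2L)$. Assign each point $y$ to the first $z\in C$ at distance at most $r$ from it. The \emph{cell} of $z$ is then $F(z)z$ for some $F(z)\subseteq B_{2L}$.

If no distance from $y$ to a point of $C$ lies in $[r-b',r+b']$, then $B_{b'}y$ is contained in the cell of $y$. Averaging over $r$, we can choose $r$ so that this inclusion fails on a set of measure $O(b'/L)=O(R^{-1})$. Fix $R$ so large that this bound and the one in \eqref{eq:cut} are less than $\varepsilon$.

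\medskip

{\bf Step 4: the function $v$.} If the cell of $z$ meets $A$, then $g\mapsto u(gz)$ agrees on $B_{2L}$ with a polynomial of degree at most $d$. Split the set of these $z$ into finitely many Borel sets $C_j$, so that $F(z)=F_j$ is constant on $C_j$ and, for some polynomial $p_j$ of degree at most $d$,
\[
|u(gz)-p_j(g)|\le\varepsilon\qquad(z\in C_j,\ g\in F_j).
\]
Replace each $C_j$ by a compact subset, losing measure less than $\varepsilon$ from $\bigcup_jF_jC_j$.

The compact sets $gC_j$, for all $j$ and $g\in F_j$, are pairwise disjoint. Choose continuous $\psi_j\colon W\to[0,1]$, equal to $1$ on $C_j$, such that the sets $g\,\supp\,\psi_j$ are still pairwise disjoint. Define
\[
v(y)=\sum_j\sum_{g\in Q}\varphi_{F_j}(g)\,\tilde p_j(g)\,\psi_j(g^{-1}y)\pmod1.
\]
Applying $\Delta_s$ to $v$ amounts to applying $\partial_s$ to the coefficients $\varphi_{F_j}\tilde p_j$. By \eqref{eq:cut} and disjointness, the $D$-fold differences of $v$ are within $\varepsilon$ of $0$.

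Finally, $v(gz)=p_j(g)$ when $z\in C_j$ and $B_{b'}g\subseteq F_j$. These points $gz$ form a set of measure greater than $1-3\varepsilon$.
\end{proof}

\subsection{Change of model}

\begin{proposition}\label{prop:nil}
Let $G$ be finitely generated nilpotent and let $N$ be a normal subgroup with $G/N$ torsion-free. Let $\nu$ be an invariant measure on a distal system $W$ such that almost every point has stabilizer $N$. Let $c\colon G\times W\to U(m)$ be a cocycle such that $c(h,y)$ is scalar for $h\in N$. Then there is a distal model $W'$ of $(W,\nu)$ over which $c$ is cohomologous to a continuous cocycle.
\end{proposition}

\begin{proof}
We may assume that $\nu$ has full support, so that $Q=G/N$ acts on $W$. Write $c(h,y)=e(\chi_y(h))$ for $h\in N$, and let $P_y$ be the polynomial associated with $\chi_y$ by Lemma \ref{lem:char}. Take $\cR_n$ and $r_n$ as in Section \ref{sec:amen}. For $y=gr$ with $r=r_n(y)$, define
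\[
f_n(y)=e(-P_r(g))\,c(g,r),\qquad \kappa_{n,s}(y)=\partial_sP_r(g)\quad(s\in S).
\]
Neither depends on the choice of $g$ in its coset. When $(sy,y)\in\cR_n$, we have
\begin{equation}\label{eq:gauge}
c(s,y)=e(\kappa_{n,s}(y))\,f_n(sy)f_n(y)^{-1}.
\end{equation}

Let $r'=r_{n+1}(y)$ and write $r=g_0r'$, where $g_0$ is a measurable function of $r$. Then
\[
f_n(y)^{-1}f_{n+1}(y)=e(p_n(y))\,u_n(y),
\]
where
\[
u_n(y)=c(g_0,r'),\qquad p_n(y)=P_r(g)-P_{r'}(gg_0).
\]
The map $u_n$ is constant on $\cR_n$-classes. The cocycle identity gives $\chi_r(h)=\chi_{r'}(g_0^{-1}hg_0)$, so $g\mapsto P_r(g)-P_{r'}(gg_0)$ descends to a polynomial on $Q$ of degree at most $d$.

Let $D$ be given by Lemma \ref{lem:poly}. After passing to a sparse subsequence of $(\cR_n)$, Lemmas \ref{lem:smooth} and \ref{lem:poly} provide continuous maps $v_n\colon W\to U(m)$ and $q_n\colon W\to\T$ such that:
\begin{enumerate}[(i)]
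\item $\|v_n(sy)-v_n(y)\|\le2^{-n}$ for every $y\in W$ and $s\in S$;
\item the $D$-fold differences of $q_n$ are everywhere within $2^{-n}$ of $0$;
\item $\|e(q_n)v_n-e(p_n)u_n\|\le2^{-n}$ outside a set of measure $2^{-n}$.
\end{enumerate}
Put
\[
h_n=v_1\cdots v_{n-1},\qquad \bar q_n=q_1+\dots+q_{n-1},\qquad w_n=e(\bar q_n)h_nf_n^{-1}.
\]
As in Proposition \ref{prop:amen}, (iii) shows that $w_n$ converges almost everywhere to some $w$, and (i) shows that $h_n(sy)h_n(y)^{-1}$ converges uniformly to some $c_0(s,y)$. By \eqref{eq:gauge},
\[
c^w(s,y)=e(\kappa_s(y))\,c_0(s,y),\qquad\text{where}\quad \kappa_s=\lim_{n\to\infty}(\kappa_{n,s}+\Delta_s\bar q_n).
\]
For almost every $y$ and all large $n$, the set $B_{D+1}y$ lies in one $\cR_n$-class, and then the $D$-fold differences of $\kappa_{n,s}$ vanish at $y$. By (ii), those of $\Delta_s\bar q_n$ converge uniformly. Therefore \emph{each $D$-fold difference of $\kappa_s$ agrees almost everywhere with a continuous function on $W$.}

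\medskip

Let $G$ act on $\T^{S\times G}$ by right translations. Let $W'\subseteq W\times\T^{S\times G}$ be the support of the image of $\nu$ under the equivariant injective map
\[
y\mapsto\big(y,(\kappa_s(gy))_{s\in S,\,g\in G}\big).
\]
Each $c^w(s,\cdot)$ is continuous on $W'$, and hence so is each $c^w(g,\cdot)$. The cocycle identity holds everywhere because the measure has full support.

It remains to show that $W'$ is distal. Two proximal points have the same first coordinate, say $(y,\theta)$ and $(y,\theta')$. On $W'$, the $D$-fold differences of the second coordinate are determined by the first coordinate. Thus the $D$-fold differences of $b=\theta(s,\cdot)-\theta'(s,\cdot)$ vanish for each $s$. If $b\ne0$, a non-zero difference of $b$ of maximal order is a non-zero constant. This is impossible, since by proximality some right translates of $b$ tend pointwise to $0$. Hence $\theta=\theta'$.
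\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nil}]
Suppose that $D(X)=(W,\nu)$ is a proper factor of $X$, and take $c\colon G\times W\to U(m)$ and $\xi$ from Lemma \ref{lem:xi}.

The group $G$ has countably many subgroups. By ergodicity and invariance, the stabilizer of almost every point of $W$ therefore belongs to one finite conjugacy class $\Gamma_1,\dots,\Gamma_l$. We choose a finite index subgroup $G_0$ such that, with $N_i=G_0\cap\Gamma_i$, for every $i$:
\begin{enumerate}[(a)]
\item $G_0$ is nilpotent and normalizes $\Gamma_i$;
\item $G_0/N_i$ is torsion-free;
\item every $m$-dimensional unitary representation of $\Gamma_i$ maps $N_i$ to an abelian group.
\end{enumerate}
These conditions pass to finite index subgroups of $G_0$, so they can be arranged one at a time. For (a), the normalizer of $\Gamma_i$ has finite index. For (b), its quotient by $\Gamma_i$ is virtually torsion-free.

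For (c) we use two theorems of Mal'cev. First, a solvable subgroup of $U(m)$ has a diagonalizable subgroup whose index is bounded in terms of $m$ (see \cite[Chapter 3]{We73}). Since $\Gamma_i$ is finitely generated and virtually nilpotent, it has a finite index subgroup $\Gamma_i'$ on which all these representations are abelian. Second, $\Gamma_i'$ is closed in the profinite topology of $G$ (see \cite[Chapter 1]{Se83}). So some finite index subgroup of $G$ meets $\Gamma_i$ inside $\Gamma_i'$.

\medskip

The action of $G_0$ on the dual group $\widehat{N_i}$ by conjugation is distal. Indeed, let $\chi\ne0$, and consider the last term of the lower central series of $G_0$ whose intersection with $N_i$ is not annihilated by $\chi$. All conjugates of $\chi$ agree on this intersection, so they do not accumulate at $0$.

If $y$ has stabilizer $\Gamma_i$, then (c) decomposes $\C^m$ into the joint eigenspaces $E(y,\chi)$ of the matrices $c(h,y)$, $h\in N_i$, where $\chi\in\widehat{N_i}$. For $g\in G_0$, the matrix $c(g,y)$ maps $E(y,\chi)$ onto $E(gy,g\chi)$. For $1\le j\le m$, let
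\[
Y_{i,j}=\{(y,\chi): y\text{ has stabilizer }\Gamma_i,\ \dim E(y,\chi)=j\}\subseteq W\times\widehat{N_i}.
\]
The measure $\nu$ and counting measure on the fibres give $Y_{i,j}$ a finite $G_0$-invariant measure. We discard the null sets $Y_{i,j}$ and normalize the others. The stabilizer in $G_0$ of a point of $Y_{i,j}$ is $N_i$. In measurably chosen orthonormal bases of the spaces $E(y,\chi)$, the cocycle $c$ becomes a $U(j)$-valued cocycle over $Y_{i,j}$ which is scalar on $N_i$.

Apply Proposition \ref{prop:nil} to each of these cocycles, and let $Z$ be the disjoint union of the resulting skew products. It is a distal $G_0$-system. We obtain an injective, measurable, $G_0$-equivariant map $\iota$ to $Z$ from the set of triples $(y,\chi,v)$ with $(y,\chi)\in\bigsqcup Y_{i,j}$ and $v$ in the unit ball of $E(y,\chi)$.

For $x\in X$ lying over $y$, let $\xi_\chi(x)$ be the component of $\xi(x)$ in $E(y,\chi)$, and set
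\[
\psi(x)=\{\iota(y,\chi,\xi_\chi(x)): E(y,\chi)\neq0\}\in\bigsqcup_{k=1}^m Z^k/{\rm Sym}(k).
\]
The target is a distal $G_0$-system. The map $\psi$ is $G_0$-equivariant and determines $\xi$. By Lemma \ref{lem:index}, $\xi$ is $D(X)$-measurable, a contradiction.
\end{proof}

\section{A two-point extension of an odometer}\label{sec:free}

An action is \emph{weakly contained} in another if the measures of the sets $A_i\cap gA_j$, for finitely many sets $A_i$ and elements $g$, can be approximated arbitrarily well using sets from the other action. An action is \emph{strongly ergodic} if it has no asymptotically invariant sequence of sets with measures bounded away from $0$ and $1$.

\begin{theorem}[\cite{IoTu16}]\label{theo:IT}
A measure-distal action of a countable group that is weakly contained in a strongly ergodic action is a factor of it.
\end{theorem}

\begin{theorem}[\cite{MaVaWe84}, \cite{BoGaSa10}]\label{theo:BGS}
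Let $H\le\SL_2(\Z)$ be finitely generated and Zariski dense. There is $q_0$ such that $H$ maps onto $\SL_2(\Z/q\Z)$ for every square-free $q$ prime to $q_0$. The corresponding Cayley graphs, for a fixed finite generating set of $H$, form an expander family.
\end{theorem}

\subsection{Construction}
Let $G$ be a non-abelian countable free group, embedded in $\SL_2(\Z)$, and let $a,b$ be two elements of a basis of $G$. Let $\tau\colon G\to\Z$ send $b$ to $1$ and the other basis elements to $0$. The subgroup
\[
H=\langle a,\,b^{-1}ab\rangle\le\ker\tau
\]
is not virtually solvable, so it is Zariski dense. Let $p_1<p_2<\cdots$ be the odd primes not dividing $q_0$, and put
\[
\widetilde K=\prod_k\SL_2(\F_{p_k}),\qquad K=\prod_k\PSL_2(\F_{p_k}).
\]
By Theorem \ref{theo:BGS}, $H$ is dense in $\widetilde K$, and the following holds.
\begin{itemize}
\item[($*$)] There is $\delta>0$ such that, in every unitary representation of $\widetilde K$ without non-zero invariant vectors, each unit vector is moved at least $\delta$ by one of the two generators of $H$.
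\end{itemize}
In particular, the action of $H$ on $\widetilde K$ is strongly ergodic.

Let $\Z_2$ denote the $2$-adic integers. The map $g\mapsto(g,\tau(g))$ from $G$ to $Y=K\times\Z_2$ has dense image, because $H$ is dense in $K\times\{0\}$. It is injective, because $-{\rm Id}\notin G$. So $Y$ is a free $G$-odometer.

Let $K_k$ be obtained from $K$ by replacing the $k$-th factor with $\SL_2(\F_{p_k})$. A section of $\SL_2(\F_{p_k})\to\PSL_2(\F_{p_k})$ identifies the action of $G$ on $K_k$ with the skew product $K\times\{\pm1\}$ given by a continuous cocycle $\kappa_k\colon G\times K\to\{\pm1\}$.

For even $z\in\Z_2\setminus\{0\}$, let $k(z)=k(z+1)$ be the $2$-adic valuation of $z$. Since $G$ is free, there is a cocycle $c\colon G\times Y\to\{\pm1\}$ with
\[
c(s,(y,z))=\kappa_{k(z)}(s,y)\quad\text{for every basis element }s.
\]
Let $X=Y\times\{\pm1\}$ be its skew product, with the product measure $\mu$. Let $\sigma$ be the involution of $X$ that changes the sign.

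\begin{lemma}\label{lem:fibre}
For even $z\neq0$, the action of $H$ on $X_z=K\times\{z\}\times\{\pm1\}$ is isomorphic to its action on $K_{k(z)}$, and $\sigma$ corresponds to multiplication by $-{\rm Id}$ in the $k(z)$-th factor. The action of $G$ on $X$ is ergodic and measure-distal.
\end{lemma}

\begin{proof}
Evaluating $c$ on $a$ and $b^{-1}ab$ above $z$ involves only the indices $k(z)$ and $k(z+1)$, which are equal. This proves the first claim.

Since $H$ is dense in every $K_k$, an invariant function is constant on almost every $X_z$ with $z$ even. Applying $b$, the same holds for odd $z$. The function thus depends only on $z$, so it is constant. Finally, $X$ is a compact extension of the odometer $Y$.
\end{proof}

\begin{proposition}\label{prop:nomodel}
The action $(X,\mu)$ has no distal model.
\end{proposition}

\begin{proof}
Suppose that $\varphi\colon X\to W$ is a distal model, and let $\Phi=(\varphi,\varphi\circ\sigma)$. The measure $\Phi_*\mu$ on $W\times W$ is ergodic, so its support $M$ is minimal. Since $\varphi$ is injective, $M$ is not contained in the diagonal. By minimality, $M$ is disjoint from the diagonal. Hence the exchange of coordinates $\iota$ is an involution of $M$ without fixed points. We call a function $F$ on $M$ \emph{odd} if $F\circ\iota=-F$.

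By Fubini's theorem, for each $k\geq1$ there is $z$ of valuation $k$ such that, almost everywhere on $X_z$, the map $\Phi$ is $H$-equivariant and takes values in $M$. Let $\lambda_k$ be the image under $\Phi$ of the Haar measure of $X_z\cong K_k$. It is invariant under $H$ and $\iota$. Let $\lambda$ be the weak$^*$ limit of a subsequence of $(\lambda_k)$.

Each $H$-action $(M,\lambda_k)$ is a factor of $\widetilde K$. Sets with $\lambda$-null boundary are dense in the measure algebra of $\lambda$, so $(M,\lambda)$ is weakly contained in $\widetilde K$. It is therefore ergodic, by strong ergodicity of $\widetilde K$. As $M$ is distal, $(M,\lambda)$ is measure-distal. By Theorem \ref{theo:IT}, it is a factor of $\widetilde K$.

Since $\iota$ has no fixed points, the odd functions form a non-zero $H$-invariant subspace of $L^2(\lambda)$. By the previous paragraph, this subspace contains a finite-dimensional irreducible representation of $\widetilde K$. We obtain a representation $\rho\colon\widetilde K\to U(r)$, depending only on the first $k_0$ factors, and an odd function $F\colon M\to\C^r$ of norm one with
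\[
F(hx)=\rho(h)F(x)\qquad(h\in H).
\]

Let $\varepsilon>0$, and choose a continuous odd function $F'$ within $\varepsilon$ of $F$ in $L^2(\lambda)$. For large $k>k_0$ in the subsequence, and for both generators $h$ of $H$,
\[
\|F'\|_{L^2(\lambda_k)}\geq1-2\varepsilon,\qquad\|F'\circ h-\rho(h)F'\|_{L^2(\lambda_k)}\le3\varepsilon .
\]
The function $F'\circ\Phi$ lies in the space of $f\in L^2(K_k,\C^r)$ with $f\circ\sigma=-f$. The group $\widetilde K$ acts on this space by $(gf)(x)=\rho(g)f(g^{-1}x)$. The element $-{\rm Id}$ of the $k$-th factor acts as $-1$, so there are no non-zero invariant vectors. For small $\varepsilon$ this contradicts ($*$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:free}]
For each basis element $s$, the function $c(s,\cdot)$ is continuous outside the closed null set $K\times\{0,1\}$. Let $Y_0$ be the conull set of points whose orbit avoids this set. Let $Y'$ be the closure of
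\[
\{(y,(c(s,gy))_{s,g}): y\in Y_0\},
\]
where $s$ runs over the basis and $g$ over $G$.

The fibres of $Y'\to Y$ over $Y_0$ are singletons, and their union is dense in $Y'$. Thus $Y'$ is a minimal, uniquely ergodic, regular almost $1$-$1$ extension of $Y$. The cocycle $c$ is continuous on $Y'$. Let $X'=Y'\times\{\pm1\}$ be its skew product, on which $\mu$ is an invariant measure of full support.

Every invariant measure on $X'$ projects to the invariant measure of $Y'$, so it is at most $2\mu$. By ergodicity it equals $\mu$. Hence $X'$ is uniquely ergodic. It is also minimal, because every non-empty closed invariant set projects onto $Y'$, so it has positive measure and, by ergodicity, full measure. Lemma \ref{lem:fibre} and Proposition \ref{prop:nomodel} complete the proof.
\end{proof}

\section{Free actions of the lamplighter group}\label{sec:lamp}

Let $G=H\rtimes Q$ with $H$ abelian, let $Y$ be a measure-distal action of $Q$, and let $K\ne0$ be a compact metrizable abelian group. Suppose that $y\mapsto\theta_y\in{\rm Hom}(H,K)$ is measurable, that $\theta_{qy}(qhq^{-1})=\theta_y(h)$, and that $\theta_y(H)$ is dense in $K$ for almost every $y$. Then $G$ acts on $X=Y\times K$ by
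\[
q(y,k)=(qy,k),\qquad h(y,k)=(y,k+\theta_y(h)).
\]
The $H$-invariant functions are the functions of $y$. So $X$ is ergodic, and it is measure-distal because it is a compact extension of $Y$.

\begin{proposition}\label{prop:iso}
If the zero homomorphism belongs to the support of the distribution of $\theta_y$, then $X$ has no distal model.
\end{proposition}

\begin{proof}
Suppose that $X$ has a minimal distal model. In a tower of isometric extensions leading to it, let $W$ be the first level on which $H$ acts non-trivially. It is not a limit level, so it is an isometric extension of a level $W_0$ on which $H$ acts trivially. Let $\varrho$ be the invariant metric on the fibres, and let $\psi\colon X\to W$ be the factor map.

The image of $\psi(y,k)$ in $W_0$ is $H$-invariant, so it depends only on $y$. We can therefore define
\[
\omega_y(k)=\int_K\varrho\big(\psi(y,k'),\psi(y,k'+k)\big)\,dk'.
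\]
This function of $k$ is continuous, because translation is continuous in measure, and it vanishes at $0$. Since $\omega_{qy}=\omega_y$, it is almost everywhere equal to one function $\omega$. Thus, for $h\in H$,
\[
\int_K\varrho\big(\psi(y,k),h\psi(y,k)\big)\,dk=\omega(\theta_y(h)).
\]

Let $F\subseteq H$ be finite and let $\varepsilon>0$. By hypothesis, $\sum_{h\in F}\omega(\theta_y(h))<\varepsilon$ on a set of positive measure. Hence some $w\in W$ satisfies $\sum_{h\in F}\varrho(w,hw)<\varepsilon$. By compactness, $H$ fixes a point of $W$. The set of such points is closed and $G$-invariant, so it is all of $W$. This contradicts the choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lamp}]
Write $G=H\rtimes\langle t\rangle$, where $H=\bigoplus_{n\in\Z}\Z/2\Z$ has the basis $(e_n)$ and $te_nt^{-1}=e_{n-1}$. Let $t$ act on $Y=\Z_2$ by adding $1$.

Choose closed nowhere dense sets $A_j\subseteq Y$ whose union has full measure. Let $(C_i)_{i\in\mathbb N}$ enumerate the sets $A_j\cap B$ with $B$ clopen, and put
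\[
f=(1_{C_i})_{i\in\mathbb N}\colon Y\to(\Z/2\Z)^{\mathbb N},\qquad\theta_y(e_n)=f(y+n).
\]
Let $K$ be the closed subgroup generated by the essential range of $f$. By ergodicity, $\theta_y(H)$ is dense in $K$ for almost every $y$.

The resulting action $X$ is essentially free. Indeed, the elements outside $H$ move every $y$. If $F\subseteq\Z$ is finite and non-empty, then for almost every $y$ some $C_i$ contains exactly one of the points $y+n$ with $n\in F$. Hence $\theta_y(\sum_{n\in F}e_n)\neq0$.

Finally, finitely many translates of the sets $C_i$ leave a non-empty open subset of $Y$ uncovered. So the zero homomorphism is in the support of the distribution of $\theta_y$, and Proposition \ref{prop:iso} applies.
\end{proof}

\begin{remark}\label{rem:23}{\rm
Let $H=\Z[1/6]$ and $G=H\rtimes\Z^2$, where $\Z^2$ acts through multiplication by $2$ and by $3$. Suppose that the solenoid $\widehat H$ carries a non-atomic measure-distal invariant measure.

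The characters in its support, restricted to $\Z$, form an infinite closed subset of $\T$ invariant under $\times2$ and $\times3$. This subset is $\T$ by \cite{Fu67}. So the support contains a character vanishing on $\Z$, and the multiples of this character by $6^n$ tend to $0$. Proposition \ref{prop:iso}, with $Y=\widehat H$, $K=\T$ and $\theta_y=y$, gives a measure-distal action of $G$ with no distal model.

Thus a positive answer to Zimmer's question for this one group would imply the measure-distal case of Furstenberg's $\times2,\times3$ conjecture.}
\end{remark}

\end{document}
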